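\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem*{claim}{Claim}
\newcommand{\E}{\mathbb{E}}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}
\title{Harper's theorem and its equality case\\ in high powers of every graph}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In the hypercube, a Hamming ball has the smallest neighbourhood among all sets of its size, and only balls attain this minimum. We prove the corresponding exact statement in the Cartesian power $G^n$, for every connected graph $G$ and all large $n$. Balls are replaced by half-spaces $\{x:\sum_i\varphi(x_i)\le j\}$, where $\varphi$ is a Lipschitz function of maximum variance on $G$. The correct $\varphi$ depends on the density and changes at finitely many points. Away from these points, the result covers all densities between $e^{-n^c}$ and $1-e^{-n^c}$. This gives a positive answer to a corrected form of a question of Alon, Boppana and Spencer.

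In particular, in an odd discrete torus of large dimension, the balls with density between $e^{-n^c}$ and $\frac12-O(n^{-1/2})$ are the unique minimisers of their size. We obtain a similar classification in all Hamming graphs. For every $G$ and every size of constant density, we also find the minimum vertex boundary up to a factor $1+O(1/n)$.
\end{abstract}

\section{Introduction}

Let $G$ be a connected graph on a vertex set $V$ of size $q\ge2$. The \emph{Cartesian power} $G^n$ has vertex set $V^n$, two points being adjacent if they differ in one coordinate only and are adjacent in $G$ there. For $A\subseteq V^n$ let $N^t(A)$ be the set of points within distance $t$ of $A$. We write $N(A)=N^1(A)$ for the \emph{neighbourhood}, $\partial A=N(A)\setminus A$ for the \emph{boundary}, and $\mu(A)=|A|/q^n$ for the \emph{density} of $A$. The vertex-isoperimetric problem is to minimise $|N(A)|$ when $|A|$ is given. The basic result concerns the hypercube $Q_n=K_2^n$.

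\begin{thm}[Harper \cite{H66}]
If $B\subseteq Q_n$ is a Hamming ball and $|A|=|B|$, then $|N(A)|\ge|N(B)|$.
\end{thm}

Equality forces $A$ to be a ball. Harper also found minimisers of all other sizes. R\"aty \cite{Ra} classified the sets for which both $A$ and its complement are minimisers, and stability results were proved by Keevash and Long \cite{KL} and by Przykucki and Roberts \cite{PR}.

Exact analogues are known for few other graphs $G$. Bollob\'as and Leader treated paths \cite{BL91} and even cycles \cite{BL90}; see also Riordan \cite{Ri}, and Bezrukov and Serra \cite{BS} for a general framework. These proofs use compressions and rely on the minimisers being nested. For the Hamming graph $K_q^n$, Harper \cite{H99} solved a continuous version of the problem, which corresponds to $q\to\infty$ with $n$ fixed. As far as we know, the exact problem for sets of constant density has remained open for every odd cycle, including the triangle. For general $G$ the minimum boundary at constant density has order $n^{-1/2}$, as follows from work of Bobkov, Houdr\'e and Tetali \cite{BHT}. Diskin, Erde, Kang and Krivelevich \cite[Section 7.1]{DEKK} asked whether the solution in regular product graphs behaves asymptotically as it does in the cube.

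Candidates for the minimisers were proposed by Alon, Boppana and Spencer \cite{ABS}. Call $\varphi:V\to\mathbb R$ \emph{Lipschitz} if $|\varphi(u)-\varphi(v)|\le1$ on every edge $uv$. The \emph{spread constant} $\sigma^2$ is the largest variance of a Lipschitz function under the uniform measure. We call a Lipschitz function \emph{optimal} if it has variance $\sigma^2$ and minimum $0$. There are finitely many optimal functions, and they are integer-valued. An \emph{optimal sum} is a function
\[
f(x)=\varphi_1(x_1)+\dots+\varphi_n(x_n)
\]
with every $\varphi_i$ optimal. Its \emph{half-spaces} are the sets $B_j=\{f\le j\}$, $j\in\mathbb Z$.

It was shown in \cite{ABS} that, for sets of density $\frac12$ and $\sqrt n\ll t\ll n$, half-spaces determine the first-order asymptotics of the largest possible value of $\log(1-\mu(N^t(A)))$. The same paper asks \cite[p.~416]{ABS} whether, for large $n$ and in suitable ranges of $j$ and $t$, the half-spaces built from an optimal function minimise $|N^t(A)|$ exactly. Yancey \cite{Y} showed that the answer is negative in general. We show that it is positive for every graph, over a wide range of sizes, once the optimal function is chosen according to the density.

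\begin{thm}\label{main}
For every connected graph $G$ there are constants $c,M>0$, a finite set $\mathcal Z\subseteq(0,1)$, and an optimal function $\varphi_J$ for each component $J$ of $(0,1)\setminus\mathcal Z$, such that the following holds for all large $n$. Let $B=\{x:\sum_i\varphi_J(x_i)\le j\}$ with $j\in\mathbb Z$. Suppose that $\mu(B)$ lies in $J\cap[e^{-n^c},1-e^{-n^c}]$ and is at distance at least $M/\sqrt n$ from $\mathcal Z$. Then every $A\subseteq V^n$ with $|A|=|B|$ satisfies
\[
|N(A)|\ge|N(B)|.
\]
Equality holds if and only if $A=\{x:\sum_i\varphi_i(x_i)\le j\}$, where each $\varphi_i$ is optimal and has the same distribution as $\varphi_J$.
\end{thm}

In this range $N(B_j)=B_{j+1}$. Iterating, we get $|N^t(A)|\ge|N^t(B_j)|$ whenever $|A|\ge|B_j|$ and both $B_j$ and $B_{j+t-1}$ satisfy the hypotheses. The set $\mathcal Z$ and the functions $\varphi_J$ can be read off from the moments of the optimal functions. For odd cycles and complete graphs this gives the following.

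\begin{thm}\label{examples}
For each $q\ge3$ there are $c,M>0$ such that the following hold for all large $n$.
\begin{enumerate}
\item Let $q$ be odd, let $R=n(q^2-1)/(4q)$, and let $j$ be an integer with $R-n^{1/2+c}\le j\le R-M$. In the torus $C_q^n$, the balls of radius $j$ minimise $|N(A)|$ among sets of their size, and no other set does.
\item Let $R=n\lceil q/2\rceil/q$, and let $j$ be an integer with $|j-R|\le n^{1/2+c}$. If $q$ is odd, assume also that $j\le R-M$. In $K_q^n$, the sets
\[
\{x: x_i\notin S_i\text{ for at most $j$ indices }i\},\qquad |S_1|=\dots=|S_n|=\lfloor q/2\rfloor,
\]
minimise $|N(A)|$ among sets of their size, and no other set does.
\end{enumerate}
\end{thm}

The upper bound on the radius in the first part is correct up to an additive constant, as we show in Section 7.

Both theorems come from an inequality which does not require $|A|$ to be the size of a half-space. In Section 2 we attach to each optimal sum $f$ a smooth concave function $P_f$, its \emph{profile}, with $P_f(\mu(B_j))=\mu(\partial B_j)$.

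\begin{thm}\label{ineq}
For every connected graph $G$ there are $c,M>0$ such that the following holds for all large $n$. If $A\subseteq V^n$ and $e^{-n^c}\le\mu(A)\le1-e^{-n^c}$, then there are an optimal sum $f$ and a half-space $B$ of $f$ with
\[
\mu(\partial A)\ge P_f(\mu(A))+n^{-M}\mu(A\triangle B).
\]
\end{thm}

This bound is nearly attained at every size of constant density. Let $\Phi$ be the standard normal distribution function, and let $\kappa$ be the largest third central moment of an optimal function.

\begin{thm}\label{expansion}
Fix $G$ and $\varepsilon>0$. Let $a\in[\varepsilon,1-\varepsilon]$ be a multiple of $q^{-n}$, and put $z=\Phi^{-1}(a)$. Then
\[
\min_{\mu(A)=a}\mu(\partial A)=\frac{\Phi'(z)}{\sigma\sqrt n}\left(1-\frac{z}{2\sigma\sqrt n}-\frac{\kappa|z|}{3\sigma^3\sqrt n}+O\Big(\frac1n\Big)\right).
\]
\end{thm}

All our results require $n$ to be large in terms of $G$, and they do not cover exponentially small sets.

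The minimisers in odd tori turn out not to be nested, and we do not use compressions. Instead we remove one coordinate at a time and compare with a profile, in the spirit of Bobkov's proof of the Gaussian isoperimetric inequality \cite{Bo}. We arrange that the error at each step is proportional to the number of edges on which $A$ fails to look like a half-space, and that later steps damp earlier errors. This proves Theorem \ref{ineq} up to a very small additive error. To remove that error we use submodularity, as in the method of atoms (see Hamidoune \cite{Ha}), to replace a counterexample by a symmetric one. Symmetric counterexamples are then excluded by a weighted double count of local LYM type.

Section 2 introduces the profiles, and Section 3 proves a rough structural lemma. The induction is carried out in Section 4, and the proof of Theorem \ref{ineq} is completed in Section 5. We deduce Theorems \ref{main} and \ref{examples} in Section 6 and Theorem \ref{expansion} in Section 7. Throughout, $G$ is fixed and $n$ is large. Implied constants depend only on $G$, and in Section 7 also on $\varepsilon$.

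\section{Half-spaces and their profiles}

For $g:V\to\mathbb R$ put $\|g\|=\max g-\min g$. Distances between functions on $V$ are measured in this seminorm. An \emph{arc} of an optimal function $\varphi$ is an ordered edge $(u,v)$ with $\varphi(v)=\varphi(u)+1$. Arcs of an optimal sum are defined in the same way.

\begin{lem}\label{flow}
Let $\varphi$ be optimal. Its arcs form a connected spanning subgraph of $G$, and there are weights $w(u,v)>0$ on the arcs such that
\begin{equation}\label{eq:flow}
\Cov(\varphi,g)=\sum_{(u,v)}w(u,v)\big(g(v)-g(u)\big)\qquad\text{for all }g:V\to\mathbb R.
\end{equation}
\end{lem}

\begin{proof}
Consider the cone of functions $g$ with $g(v)\le g(u)$ on all arcs. For such $g$ and small $s>0$ the function $\varphi+sg$ is Lipschitz, so $2\Cov(\varphi,g)+s\Var g\le0$. Hence $\Cov(\varphi,g)<0$ unless $g$ is constant. If $g$ is the indicator of a component of the graph of arcs, then $g$ and $-g$ both lie in the cone, so there is only one component. By compactness there is $s>0$ such that $\Cov(\varphi,g)-s\sum_{(u,v)}(g(v)-g(u))\le0$ on the cone. By Farkas' lemma this functional is a non-negative combination of the functionals $g(v)-g(u)$.
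\end{proof}

In particular optimal functions are integer-valued, as was shown in \cite{ABS}, and distinct ones are at distance at least $1$. Put $w(v)=\sum_uw(u,v)$. Taking $g=\varphi$ in \eqref{eq:flow} gives $\sum_vw(v)=\sigma^2$. Taking $g=1_{\{v\}}$ shows that $\varphi(v)<\E\varphi$ if no arc ends at $v$. So if no arc of an optimal sum $f$ ends at $x\in V^n$, then $f(x)\le\E f-\Omega(n)$. It follows that $N(B_j)=B_{j+1}$ whenever $j\ge\E f-o(n)$. We write $L_j=\{f=j\}$.

We next interpolate the distribution function of $f$. Write $\hat g(\xi)=\int g(t)e^{i\xi t}dt$. Fix a real even Schwartz function $g$ with $g(0)=1$ and $\hat g$ supported in $[-\pi/2,\pi/2]$, and put
\[
K_0(t)=g(t)\frac{\sin\pi t}{\pi t},\qquad K(t)=\sum_{j\ge0}K_0(t-j),\qquad F_f(t)=\E K(t-f).
\]
The function $K$ is $0$ at negative integers and $1$ at the other integers, so $F_f(j)=\mu(B_j)$ for $j\in\mathbb Z$. The transform $\hat K_0$ equals $1$ on $[-\pi/2,\pi/2]$ and vanishes outside $[-3\pi/2,3\pi/2]$. Poisson summation gives $\sum_{j\in\mathbb Z}K_0(t-j)=1$, so $K'$ is a Schwartz function. Since $K(t)-K(t-1)=K_0(t)$, its transform is $\hat K_0(\xi)\,i\xi/(e^{i\xi}-1)$. The next lemma is a version of the classical local limit theorem for moderate deviations (see \cite{Pe}).

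\begin{lem}\label{llt}
Let $f$ be an optimal sum on $r$ coordinates, with $r$ large. Put $z=(t-\E f)/(\sigma\sqrt r)$ and $y=1+|z|$. For each fixed $m\ge1$ and $|z|\le r^{0.02}$,
\[
F_f^{(m)}(t)=(\sigma\sqrt r)^{-m}\Big(\Phi^{(m)}(z)+O(y^{m+2}r^{-1/2})\,\Phi'(z)\Big).
\]
For $|z|\le r^{0.01}$, both $F_f(t)/\Phi(z)$ and $(1-F_f(t))/(1-\Phi(z))$ are $1+O(y^3r^{-1/2})$.
\end{lem}

\begin{proof}
We have $F_f^{(m)}(t)=\frac1{2\pi}\int(-i\xi)^{m-1}\widehat{K'}(\xi)\,\E e^{i\xi(f-t)}\,d\xi$. Fix a small $\xi_0>0$. Every optimal function takes the values $0$ and $1$, so the range $\xi_0\le|\xi|\le3\pi/2$ contributes $e^{-\Omega(r)}$. On $[-\xi_0,\xi_0]$ the integrand is analytic, and we move the contour to the line $\xi=(u-iz)/(\sigma\sqrt r)$, $u\in\mathbb R$. The two connecting segments contribute $e^{-\Omega(r)}$. On the new contour the integrand equals
\[
(-i\xi)^{m-1}\exp\big(-z^2/2-u^2/2+O((y+|u|)^3r^{-1/2})\big),
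\]
and the error in the exponent is at most $u^2/4+O(1)$ if $\xi_0$ is small. Integrating over $u$ gives the first assertion. For the second, integrate the case $m=1$ from an integer $t$ with $z$ close to $\mp r^{0.02}$. The tail of $f$ beyond such a point has density $\exp(-\Omega(r^{0.04}))$, by Hoeffding's inequality.
\end{proof}

For $|z|\le2r^{0.01}$ it follows that $F_f'>0$, that $F_f'$ changes by a factor $1+O(r^{-0.4})$ over bounded distances, and that
\begin{equation}\label{eq:ratio}
\frac{F_f'(t+1)}{F_f'(t)}=1-\frac{t-\E f}{\sigma^2r}+O\Big(\frac{y^4}r\Big),\qquad(\log F_f')''(t)=-\frac{1+O(r^{-0.4})}{\sigma^2r}.
\end{equation}
Define the \emph{profile} of $f$ by
\[
P_f(F_f(t))=F_f(t+1)-F_f(t)\qquad(|z|\le r^{0.01}).
\]
Thus $P_f(\mu(B_j))=\mu(L_{j+1})$ and $P_f'(F_f(t))=F_f'(t+1)/F_f'(t)-1$. By \eqref{eq:ratio}, $P_f$ is concave, $|P_f'|\le1$ and $P_f''=O(1/(rP_f))$. With $P_r^*(a)=\Phi'(\Phi^{-1}(a))/(\sigma\sqrt r)$, Lemma \ref{llt} also gives
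\begin{equation}\label{eq:gauss}
P_f(a)=(1+O(r^{-0.4}))P_r^*(a)\le r^{-0.4}\min(a,1-a).
\end{equation}

\section{Pairs with few bad arcs}

Let $f$ be an optimal sum on $r$ coordinates. A \emph{pair} $(A,C)$ consists of two subsets of $V^r$ with $N(A)\subseteq C$. An arc $(x,y)$ of $f$ is \emph{bad} if $x\notin A$ and $y\in C$. Let $b_i$ be $q^{-r}$ times the number of bad arcs in direction $i$, and let $b=\sum_ib_i$. The pair $(B_j,B_{j+1})$ has no bad arcs. We now prove a rough converse.

Divide the coordinates into \emph{classes}, with $i$ and $i'$ in the same class if $\varphi_i=\varphi_{i'}$. There are $O(1)$ classes. Let $\Gamma$ be the group of permutations of the coordinates that preserve each class. An orbit of $\Gamma$ is determined by its \emph{counts} $n_{I,v}$, the number of coordinates in class $I$ that equal $v$. So there are $r^{O(1)}$ orbits. By Stirling's formula, the density of an orbit is within a factor $r^{O(1)}$ of
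\begin{equation}\label{eq:orbit}
\exp\Big(-\sum_{I,v}n_{I,v}\log\frac{q\,n_{I,v}}{|I|}\Big).
\end{equation}

\begin{lem}\label{rough}
There is $M_1=M_1(G)>0$ such that, for large $r$ and every pair in $V^r$, some integer $j$ satisfies
\[
\mu(A\triangle B_j)+\mu(C\triangle B_{j+1})\le r^{M_1}b+e^{-\sqrt r}.
\]
\end{lem}

\begin{proof}
Call a quantity \emph{small} if it is at most $r^{O(1)}(b+\exp(-r^{2/3}))$. Fix a largest class and an arc $(u_0,v_0)$ of its function. A point is \emph{rich} if each of $u_0$ and $v_0$ occupies at least a fraction $1/(2q)$ of this class. The other points have density $e^{-\Omega(r)}$.

\begin{claim}
Fix $k$. The points $x\notin A$ that differ in at most $k$ coordinates from some $x'\in A$ with $f(x')\ge f(x)$ have small density.
\end{claim}

It suffices to show that every such $x$ that is rich lies within distance $O(1)$ of a bad arc. Suppose that it does not. Then near $x$, membership of $A$ is preserved by a step down an arc. It is also preserved by a step up an arc followed by a step down an arc.

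We can walk from $x'$ to $x$ along $O(1)$ arcs, with at least as many steps down as up. Match each up-step with its own down-step, and give each matched couple its own unused coordinate of the largest class. Move this coordinate from $v_0$ to $u_0$ just after the up-step, and from $u_0$ to $v_0$ just before the down-step. We choose it to start at $v_0$ or $u_0$ according to which step comes first, and it ends where it started. The modified walk shows that $x\in A$. This contradiction proves the Claim.

By the Claim, $\mu(A\triangle\pi A)$ is small for every transposition $\pi\in\Gamma$, and hence for every $\pi\in\Gamma$. Averaging over $\pi$, we find that $\min(\mu(T\cap A),\mu(T\setminus A))$ is small for every orbit $T$. Call $T$ \emph{full} if at least half of it lies in $A$, and \emph{empty} otherwise.

Let $T$ be empty and $T'$ full, with $f(T)\le f(T')$. We show that $\min(\mu(T),\mu(T'))$ is small. We may assume that both orbits consist of rich points. Divide the segment between their count vectors into $r$ equal steps, and round each division point to a count vector. By moving $O(1)$ coordinates of the largest class between $u_0$ and $v_0$, make the value of $f$ equal to the integer part of its value on the segment. We obtain a sequence of orbits from $T$ to $T'$ along which $f$ does not decrease and the counts change by $O(1)$ at each step. The exponent in \eqref{eq:orbit} is concave, and rounding changes it by $O(\log r)$. So each orbit in the sequence has density at least $r^{-O(1)}\min(\mu(T),\mu(T'))$.

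Somewhere an empty orbit $T_1$ is followed by a full orbit $T_2$. Each point of $T_1$ lies in $A$, or is within distance $O(1)$ of $T_2\setminus A$, or is covered by the Claim. Hence $\mu(T_1)$ is small, as required.

Consequently there is $j$ such that, apart from orbits of small density, the full orbits lie in $B_j$ and the empty ones lie outside it. Thus $\mu(A\triangle B_j)$ is small. Finally, every rich $y$ is the end of some arc $(x,y)$. If $y\in C\triangle B_{j+1}$, then either $x\in A\triangle B_j$ or this arc is bad. So $\mu(C\triangle B_{j+1})$ is small too.
\end{proof}

\section{An almost exact inequality}

For the rest of the paper fix
\[
\gamma=\frac1{25(M_1+2)},\qquad\zeta=\frac\gamma{100},\qquad\tau=\exp(-n^\zeta),\qquad z_0=n^{\zeta/10},\qquad\eta=n^{-M_1-2}.
\]
A density $a$ is \emph{moderate} if $\Phi^{-1}(a)=O(z_0)$. Every sum below has between $n^{3\gamma/4}$ and $2n$ coordinates, so its profile is defined on $[\tau^2,1-\tau^2]$. We redefine the profile to be $0$ outside this interval.

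For a pair $(A,C)$ and an optimal sum $f$ write
\[
a=\mu(A),\qquad\beta=\mu(C\setminus A),\qquad p=P_f(a),\qquad d=\beta-p.
\]
We want lower bounds for $d$. The pair is \emph{regular} if $p\ge\tau$ and $\beta\le3p$.

Suppose that there are $r+1$ coordinates. Choose a direction $i$ and write $\varphi=\varphi_i$. Fixing $x_i=v$ gives the \emph{section} $(A_v,C_v)$. This is a pair on $r$ coordinates, and we equip it with the sum $f-\varphi$. Denote its parameters by $a_v,\beta_v,p_v,d_v$. For each edge $uv$ we have $A_u\subseteq C_v$, and we put $b_{uv}=\mu(C_v\setminus A_u)$. The sum of $b_{uv}$ over the arcs of $\varphi$ is $qb_i$. With $\E_v$ denoting the average over $v\in V$, we have
\begin{equation}\label{eq:split}
d=\E_vd_v+\Delta,\qquad\text{where }\Delta=\E_vp_v-p.
\end{equation}

The first lemma expresses $\Delta$ as a loss of variance.

\begin{lem}\label{taylor}
For a regular pair there is $\psi:V\to\mathbb R$ with $\|\psi\|=O(1)$ such that
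\begin{equation}\label{eq:Delta}
\Delta=\frac p{2\sigma^2r}\Big(\sigma^2-\Var\psi+O(r^{-0.4}\|\psi-\varphi\|)\Big),
\end{equation}
and such that for every ordered edge $(u,v)$
\begin{align}
a_u-a_v&=(1+O(r^{-0.4}))\,p\,\big(\psi(v)-\psi(u)\big),\label{eq:slope}\\
b_{uv}-d_v&=(1+O(r^{-0.4}))\,p\,\big(1+\psi(u)-\psi(v)\big).\label{eq:slack}
\end{align}
Moreover $p_v=(1+O(r^{-0.4}))p$ and $b_i=O(p)$.
\end{lem}

\begin{proof}
Let $F=F_{f-\varphi}$ and choose $t$ with $a=F_f(t)=\E_vF(t-\varphi(v))$. Within bounded distance of $t$ we have $F'=(1+O(r^{-0.4}))p$. On every edge $a_u-a_v\le\beta_v\le q\beta$. Hence $a_v=F(t)+O(p)$ for all $v$, and $b_i=O(p)$. By \eqref{eq:gauss}, each $a_v$ lies in $[\tau^2,1-\tau^2]$. We may therefore write $a_v=F(t-\psi(v))$ with $\psi$ bounded, and then $a_v+p_v=F(t+1-\psi(v))$. Since $b_{uv}-d_v=a_v+p_v-a_u$, the mean value theorem gives \eqref{eq:slope}, \eqref{eq:slack} and the estimate for $p_v$.

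We have $\E F(t-\psi)=\E F(t-\varphi)$. This implies that $\max|\psi-\varphi|\le\|\psi-\varphi\|$ and $\E(\psi-\varphi)=O(r^{-0.4}\|\psi-\varphi\|)$. It also implies that $\Delta=\E g(\psi)-\E g(\varphi)$, where
\[
g(s)=F(t+1-s)-\rho F(t-s),\qquad\rho=F'(t+1)/F'(t).
\]
For bounded $s$, the second part of \eqref{eq:ratio} gives
\[
g'(s)=-F'(t-s)\left(\frac{F'(t+1-s)}{F'(t-s)}-\rho\right)=-\frac p{\sigma^2r}\big(s+O(r^{-0.4})\big).
\]
Hence $\Delta=\frac p{2\sigma^2r}\big(\E\varphi^2-\E\psi^2+O(r^{-0.4}\|\psi-\varphi\|)\big)$, and \eqref{eq:Delta} follows.
\end{proof}

This already gives the correct leading term.

\begin{lem}\label{first}
Every pair on $r$ coordinates, where $n^\gamma\le r\le n$, satisfies $d\ge-r^{-0.2}p-\tau$.
\end{lem}

\begin{proof}
Put $m=\lceil r^{3/4}\rceil$ and $\theta=m^{-0.3}$. Add $m$ dummy coordinates on which the pair does not depend, and extend $f$ to an optimal sum. We prove by induction on the number of non-dummy coordinates that every such pair satisfies $\beta\ge(1-\theta)p-\tau$. This suffices, since by \eqref{eq:gauss} the dummy coordinates change the profile by a factor $1+O(r^{-1/4})$.

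If all coordinates are dummies, then $a\in\{0,1\}$ and $p=0$. For the inductive step we may assume that the pair is regular. Take sections in a non-dummy direction and put $x_v=\beta_v-(1-\theta)p_v+\tau\ge0$ and $X=\E_vx_v=O(p)$. On each edge $a_u-a_v\le\beta_v\le(1-\theta)p_v+x_v$. By \eqref{eq:slope}, $\psi$ has Lipschitz constant at most $1-\theta+O(m^{-0.4}+X/p)$. Therefore $\Var\psi\le(1-\theta)\sigma^2+O(m^{-0.4}+X/p)$, and \eqref{eq:Delta} gives $\Delta\ge-O(X/m)$. Thus
\[
\beta=(1-\theta)(p+\Delta)+X-\tau\ge(1-\theta)p-\tau.\qedhere
\]
\end{proof}

Write $s^\pm=\max(\pm s,0)$. Call the direction $i$ \emph{aligned} if the function $v\mapsto-a_v/p$ is at distance at least $1/4$ from every optimal function other than $\varphi_i$. In the next lemma, $w$ denotes the weights of $\varphi_i$ from Lemma \ref{flow}.

\begin{lem}\label{step}
There is a constant $c_1>0$ such that every regular pair on $r+1$ coordinates, with $n^\gamma\le r<n$ and $p\ge n\tau$, satisfies
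\[
\Delta\ge\frac1{2\sigma^2r}\sum_vw(v)d_v^--O\Big(\frac1r\Big)\E_vd_v^+-O(r^{-1.2})\,b_i+\frac{c_1}r\,b_i\,1_{\{i\text{ is aligned}\}}.
\]
\end{lem}

\begin{proof}
By Lemma \ref{first}, $d_v^-=O(r^{-0.2}p)$. Put $s_{uv}=1+\psi(u)-\psi(v)$ and
\[
X=\sum_{(u,v)}w(u,v)(b_{uv}+d_v^-),\qquad Y=\E_vd_v^+,
\]
where sums are over the arcs of $\varphi$. On an arc, $s_{uv}=(\psi-\varphi)(u)-(\psi-\varphi)(v)$. The arcs connect $V$ and have positive weights, so \eqref{eq:slack} gives
\[
p\sum_{(u,v)}w(u,v)s_{uv}\ge(1-o(1))X-O(Y),\qquad p\|\psi-\varphi\|=O(X+Y).
\]
Also, by \eqref{eq:flow},
\[
\sigma^2-\Var\psi=2\sum_{(u,v)}w(u,v)s_{uv}-\Var(\psi-\varphi).
\]
Let $c_0>0$ be a sufficiently small constant.

\smallskip\noindent\textbf{Case 1.} $\|\psi-\varphi\|\le c_0$.

Here $p\Var(\psi-\varphi)=O(c_0(X+Y))$, so \eqref{eq:Delta} gives $\Delta\ge(X-O(Y))/(2\sigma^2r)$. This implies the assertion, whether or not $i$ is aligned.

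\smallskip\noindent\textbf{Case 2.} $\|\psi-\varphi\|>c_0$.

Here $p=O(X+Y)=O(b_i+Y+r^{-0.2}p)$, so $p=O(b_i+Y)$. By \eqref{eq:slack} we have $s_{uv}\ge-2qY/p$ on every ordered edge. So $\psi'=\psi/(1+2qY/p)$ is Lipschitz, and $\|\psi-\psi'\|=O(Y/p)$. Using $d_v^-=O(r^{-0.2}p)$ once more, we get
\[
\Delta-\frac1{2\sigma^2r}\sum_vw(v)d_v^-\ge\frac p{2\sigma^2r}(\sigma^2-\Var\psi')-O(Y/r)-O(r^{-1.2}p).
\]
The first term on the right is non-negative, and the last is $O(r^{-1.2}(b_i+Y))$. This settles the case when $i$ is not aligned.

Suppose that $i$ is aligned, and recall that $b_i=O(p)$. If $Y/p$ exceeds a small constant, the term $c_1b_i/r$ is absorbed by $O(Y/r)$. Otherwise, by \eqref{eq:slope}, $\psi'$ is at distance at least $\min(c_0/2,1/8)$ from every optimal function. By compactness $\sigma^2-\Var\psi'=\Omega(1)$, which supplies the required term.
\end{proof}

The first term in Lemma \ref{step} says that a negative value of $d$ in a section is partly repaid. This lets us improve the weak bound from Lemma \ref{rough} as the dimension grows.

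\begin{prop}\label{damp}
For every optimal sum and every pair on $r$ coordinates, where $n/2\le r\le n$, we have $d\ge-n^{-1.1}b-n\tau$.
\end{prop}

\begin{proof}
Let $r_0=\lceil n^\gamma\rceil$ and $\lambda_r=2r_0^{M_1}(r_0/r)^{1.15}$. By the choice of $\gamma$ we have $\lambda_r\le n^{-1.1}$ for $r\ge n/2$. We show by induction that $d\ge-\lambda_rb-n\tau$ for $r_0\le r\le n$.

For $r=r_0$, take $j$ from Lemma \ref{rough} and let $s=r^{M_1}b+e^{-\sqrt r}$. Then $\beta\ge\mu(L_{j+1})-s$. On $[\tau^2,1-\tau^2]$ we have $|P_f'|\le1$, and $P_f\le\tau^2$ at the endpoints, so $p\le\mu(L_{j+1})+s+\tau^2$. Hence $d\ge-2s-\tau^2$, which is enough.

Now take a pair on $r+1$ coordinates. We may assume that $p\ge n\tau$ and $\beta\le3p$. By \eqref{eq:split} and Lemma \ref{step}, for each direction $i$,
\[
d\ge-\E_v\Big[\Big(1-\frac{qw_i(v)}{2\sigma^2r}\Big)d_v^-\Big]-O(r^{-1.2})b_i,
\]
where $w_i$ denotes the weights of $\varphi_i$. The coefficients of the $d_v^-$ are positive and have mean $1-\frac1{2r}$. Substitute the inductive bound $d_v^-\le\lambda_rb(A_v,C_v)+n\tau$ and average over $i$. A bad arc $(x,y)$ in direction $k$ appears in one section for each $i\ne k$. Its total coefficient is therefore $-\lambda_rq^{-r-1}$ times
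\[
\frac1{r+1}\sum_{i\ne k}\Big(1-\frac{qw_i(x_i)}{2\sigma^2r}\Big).
\]
This quantity is always at most $1$. Since $qw_i(x_i)$ has mean $\sigma^2$, Hoeffding's inequality shows that it is at most $1-1.4/(r+1)$ for all $x$ outside a set of density $e^{-\Omega(r)}$. Hence
\[
d\ge-\Big(\lambda_r\Big(1-\frac{1.4}{r+1}\Big)+O(r^{-2.2})\Big)b-\Big(1-\frac1{2r}\Big)n\tau-e^{-\Omega(r)}.
\]
We have $\lambda_r\ge r^{-1.15}$ and $\lambda_{r+1}\ge(1-1.15/r)\lambda_r$, while $e^{-\Omega(r)}=o(\tau)$. So the right side is at least $-\lambda_{r+1}b-n\tau$.
\end{proof}

So far $f$ has been arbitrary. If we fit $f$ to $A$, then the first $n^{0.95}$ coordinates that we remove gain more than Proposition \ref{damp} can lose.

\begin{prop}\label{almost}
Let $A\subseteq V^n$ have moderate density $a$, and put $p_0=P_n^*(a)$. For each direction $i$ let $\varphi_i$ be an optimal function closest to $v\mapsto-\mu(A_v)/p_0$, where the sections are taken in direction $i$. Then $f=\sum_i\varphi_i$ has a half-space $B$ with
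\[
\mu(\partial A)\ge P_f(a)+2\eta\,\mu(A\triangle B)-3n\tau.
\]
\end{prop}

\begin{proof}
Let $C=N(A)$. If $\beta>2p_0$ then $d\ge p_0/2\ge2\eta\min(a,1-a)$, and we take $B=\emptyset$ or $B=V^n$. So assume that $\beta\le2p_0$.

Let $m=\lceil n^{0.95}\rceil$. Choose a uniformly random order $i_1,i_2,\dots$ of the coordinates and an independent uniform point $x\in V^n$. Let $\Pi_k$ be the pair obtained by fixing the coordinates $i_1,\dots,i_k$ to their values in $x$. Let $T$ be the first $k\le m$ with
\[
|a(\Pi_k)-a|>n^{-0.01}\min(a,1-a)\quad\text{or}\quad|\beta(\Pi_k)-\beta|>n^{-0.01}p_0,
\]
and let $T=m$ if there is none. For $k<T$ the pair $\Pi_k$ is regular, with $p(\Pi_k)=(1+o(1))p_0\ge n\tau$.

\begin{claim}
Let $k<m$ and condition on $i_{k+1}=i$. Let $\mathcal G$ be the event that $k<T$ and $i$ is aligned for $\Pi_k$. Then $\E[b_i(\Pi_k)1_{\mathcal G}]\ge b_i/2-\tau$.
\end{claim}

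The set $S=\{i_1,\dots,i_k\}$ contains each coordinate with probability at most $\theta=2n^{-0.05}$. For a non-empty set $U$, the uniform measure on $U$ has relative entropy $\log(1/\mu(U))$ with respect to $\mu$. By Shearer's lemma \cite{CGFS}, its marginal on $S$ has expected relative entropy at most $\theta\log(1/\mu(U))$. Pinsker's inequality then gives
\begin{equation}\label{eq:pinsker}
\E\big|\mu(U\mid x_S)-\mu(U)\big|\le\mu(U)\sqrt{2\theta\log(1/\mu(U))}=O(n^{-0.02})(\mu(U)+\tau).
\end{equation}
Apply this to $C\setminus A$ and to the smaller of $A$ and its complement. By Doob's maximal inequality, $k<T$ with probability $1-o(1)$.

Next take sections in direction $i$. For an edge $uv$ we have $a_u-a_v=\mu(C_v\setminus A_v)-\mu(C_v\setminus A_u)$, and both sets on the right have density $O(p_0)$. By \eqref{eq:pinsker}, with probability $1-o(1)$ each of these differences changes by $o(p_0)$ on passing to $\Pi_k$. By the choice of $\varphi_i$, the function $v\mapsto-a_v/p_0$ starts at distance at least $1/2$ from every other optimal function. Hence $\mathcal G$ has probability $1-o(1)$. Finally, \eqref{eq:pinsker} for the sets $C_v\setminus A_u$ gives $\E|b_i(\Pi_k)-b_i|=o(b_i+\tau)$. The Claim follows.

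Put $D_k=d(\Pi_{\min(k,T)})$. The sequence $b(\Pi_k)$ is a supermartingale, so Proposition \ref{damp} gives $\E D_k^-\le n^{-1.1}b+n\tau$. Thus
\[
y_k:=\E D_k+n^{-1.1}b+n\tau\ge\E D_k^+\ge0.
\]
Apply \eqref{eq:split} and Lemma \ref{step} to $\Pi_k$ in direction $i_{k+1}$, on the event $k<T$. Using the Claim and $\E b_{i_{k+1}}(\Pi_k)=b/n$, we obtain
\[
y_k\ge(1-O(1/n))\,y_{k+1}+\Omega(b/n^2)-\tau.
\]
Iterating over $k<m$ gives $y_0\ge\Omega(n^{-1.05}b)-n\tau$. Hence $d\ge n^{-1.1}b-2n\tau$, and Lemma \ref{rough} with $r=n$ completes the proof.
\end{proof}

\section{Removing the error term}

It remains to consider sets that are extremely close to a half-space. In this section $f$ is an optimal sum on $n$ coordinates, and $\omega=n^{\zeta/2}$. Note that $z_0^4=o(\omega)$. We first show that a very small symmetric set expands faster than a layer, even if it is not allowed to expand into a given half-space.

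\begin{lem}\label{symmetric}
Let $t$ be an integer with $t-\E f=O(z_0\sqrt n)$. If $Y\subseteq\{f\ge t\}$ is $\Gamma$-invariant and $\mu(Y)\le\sqrt\tau$, then
\[
\mu\big(N(Y)\cap\{f>t\}\big)\ge(1+\theta)\mu(Y),\qquad\text{where }\theta=-\frac{t-\E f}{\sigma^2n}+\frac\omega n.
\]
\end{lem}

\begin{proof}
Put $h=(f-t)^+$. Let $\alpha\in(0,1)$ be a small constant, to be chosen below. For a class $I$ of size $s=s_I\ge1$, with counts $n_v=n_{I,v}$, define the following functions on $V^n$:
\[
D_I=\Big(s+\sum_{(u,v)}(n_u-n_v)^2\Big)^{1/2},\qquad Z_I=\frac{D_I}{\sqrt s},\qquad\chi_{uv}=\frac{n_u-n_v}{D_I},
\]
\[
E_I=\min\big(1,e^{\alpha Z_I^2-\omega}\big),\qquad g_I=E_I\Big(1+\frac h{\sqrt s}\Big).
\]
The sum is over the arcs of the function of $I$. We have $D_I=O(s)$. Since the arcs connect $V$, we also have $n_v=s/q+O(D_I)$. Using $\log u\le u-1$ in \eqref{eq:orbit}, we see that the orbit of a point has density at least $n^{-O(1)}\exp(-O(\sum_IZ_I^2))$. Hence
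\begin{equation}\label{eq:atypical}
\max_IZ_I^2=\Omega(n^\zeta)\qquad\text{on }Y.
\end{equation}

Let $w_0>0$ be a constant smaller than all the weights in Lemma \ref{flow}. If $(u,v)$ or $(v,u)$ is an arc for the class $I$, put
\[
\lambda_{I,v,u}=1_{\{(u,v)\text{ is an arc}\}}\big(w(u,v)+w_0E_I\chi_{uv}\big)+\frac h{\sqrt s}E_I\chi_{uv}^+\ge0.
\]
Let $\lambda(y,x)=\lambda_{I,v,u}(y)$ if $x$ is obtained from $y$ by changing a coordinate in $I$ from $v$ to $u$, and let $\lambda(y,x)=0$ in all other cases. Put $S(y)=\sum_x\lambda(y,x)$ and $R(x)=\sum_y\lambda(y,x)$. If $f(x)\ge t$ and $\lambda(y,x)>0$, then $f(y)>t$. Therefore
\[
|N(Y)\cap\{f>t\}|\ge\sum_{x\in Y}\ \sum_{y:\,\lambda(y,x)>0}\frac{\lambda(y,x)}{S(y)},
\]
and it suffices to prove that $R(x)>(1+\theta)S(y)$ whenever $x\in Y$ and $y$ is adjacent to $x$.

From now on functions without an argument are evaluated at $x$, and implied constants do not depend on $\alpha$. On moving to a neighbour of $x$, each $\chi_{uv}$ changes by $O(1/D_I)$, each $E_I$ changes by a factor $1+O(\alpha D_I/s_I)$, and $h$ changes by at most $1$. So $\lambda_{I,v,u}$ changes by $O(g_I(\alpha D_I+\sqrt{s_I})/s_I)$. Writing $\mathcal E=1+\sum_Ig_I(\alpha D_I+\sqrt{s_I})$, we get
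\[
R(x)=\sum_{I,v,u}n_{I,u}\lambda_{I,v,u}+O(\mathcal E),\qquad S(y)=\sum_{I,v,u}n_{I,v}\lambda_{I,v,u}+O(\mathcal E).
\]
Apply \eqref{eq:flow} to the function $v\mapsto n_{I,v}$ and sum over the classes. This gives
\[
\sum_I\sum_{(u,v)}w(u,v)(n_{I,u}-n_{I,v})=-\frac{f(x)-\E f}q=-\frac{t-\E f+h}q.
\]
In each class, $\sum_{(u,v)}(n_u-n_v)\chi_{uv}=(D_I^2-s_I)/D_I\ge D_I-\sqrt{s_I}$. The terms $(n_u-n_v)\chi_{uv}^+$, summed over both orientations of the arcs, have the same total. So for a constant $c_2>0$,
\[
R(x)-S(y)\ge-\frac{t-\E f+h}q+c_2\sum_Ig_ID_I-O(\mathcal E).
\]
On the other hand, $S(y)=\sigma^2n/q+O(\sum_ID_I+\sum_Ig_Is_I)$ and $\theta=O(z_0/\sqrt n)$. Hence
\[
\theta S(y)=-\frac{t-\E f}q+O\Big(\omega+z_0\sum_IZ_I+z_0\sum_Ig_I\sqrt{s_I}\Big).
\]
If $\alpha$ is small enough, the last two displays give
\[
R(x)-(1+\theta)S(y)\ge\sum_IE_I(\sqrt{s_I}+h)\Big(\frac{c_2}2Z_I-O(z_0)\Big)-O(\omega+h+z_0Z),
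\]
where $Z=\max_IZ_I$. A negative term in the sum has $Z_I=O(z_0)$, so it has $E_I\le e^{-\omega/2}$ and is $o(1)$. By \eqref{eq:atypical}, a class with $Z_I=Z$ has $E_I=1$. It also has $\sqrt{s_I}=\Omega(Z)$, so it contributes $\Omega(Z^2+hZ)$. As $Z^2=\Omega(n^\zeta)$, this exceeds the final error term.
\end{proof}

\begin{prop}\label{local}
Let $B=B_j$ be a half-space of $f$ of moderate density. If $\mu(A\triangle B)\le\sqrt\tau$, then $\mu(\partial A)\ge P_f(\mu(A))+\eta\,\mu(A\triangle B)$.
\end{prop}

\begin{proof}
Let $\rho=1+P_f'(\mu(B))$. By \eqref{eq:ratio},
\begin{equation}\label{eq:rho}
\rho=1-\frac{j-\E f}{\sigma^2n}+O(z_0^4/n).
\end{equation}
Define
\[
\Psi(A)=\mu(N(A))-\mu(N(B))-\rho\big(\mu(A)-\mu(B)\big)-\eta\,\mu(A\triangle B).
\]
Let $\mathcal A$ be the family of sets $A$ with $\mu(A\triangle B)\le\sqrt\tau$. Since $P_f$ is concave, it suffices to show that $\Psi\ge0$ on $\mathcal A$. We have $\Psi(B)=0$. The first term of $\Psi$ is submodular and the others are modular, so
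\begin{equation}\label{eq:submod}
\Psi(A\cup A')+\Psi(A\cap A')\le\Psi(A)+\Psi(A').
\end{equation}

Let $A\in\mathcal A$ and $\nu=\mu(A\triangle B)$. In the notation of Proposition \ref{almost} we have $\sqrt\tau=o(\eta p_0)$. The sections of $A$ in direction $i$ have densities $F_{f-\varphi_i}(j-\varphi_i(v))+o(p_0)$, so that proposition selects the given sum $f$. Moreover $B$ is the half-space of $f$ closest to $A$, since $L_j$ and $L_{j+1}$ have density $(1+o(1))p_0$. Using $P_f''=O(1/p_0)$ near $\mu(B)$, we obtain
\[
\Psi(A)\ge\eta\nu-O(\nu^2/p_0)-3n\tau\ge\eta\nu/2-3n\tau.
\]
Thus every minimiser of $\Psi$ on $\mathcal A$ has $\nu\le6n\tau/\eta=o(\sqrt\tau/n)$. The union and intersection of two minimisers therefore lie in $\mathcal A$, and by \eqref{eq:submod} they are minimisers. Let $A$ now be the union of all minimisers. It is a minimiser, and it is $\Gamma$-invariant. By \eqref{eq:submod}, it is enough to show that $\Psi(A\cup B)\ge0$ and $\Psi(A\cap B)\ge0$.

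For the first, put $Y=A\setminus B$. Then
\[
\Psi(A\cup B)=\mu\big(N(Y)\cap\{f>j+1\}\big)-(\rho+\eta)\mu(Y).
\]
This is non-negative by \eqref{eq:rho} and Lemma \ref{symmetric} with $t=j+1$.

For the second, put $W=N(B)\setminus N(A\cap B)\subseteq\{f\le j+1\}$. This set is $\Gamma$-invariant. It lies in $N(B\setminus A)$, so $\mu(W)=O(n\nu)\le\sqrt\tau$. Also $N(W)\cap B\subseteq B\setminus A$. Apply Lemma \ref{symmetric} to $W$ and the optimal sum $\max f-f$. Together with \eqref{eq:rho}, it gives
\[
\mu(B\setminus A)\ge\Big(1+\frac{j+1-\E f}{\sigma^2n}+\frac\omega n\Big)\mu(W)\ge\frac{\mu(W)}{\rho-\eta}.
\]
Hence $\Psi(A\cap B)=(\rho-\eta)\mu(B\setminus A)-\mu(W)\ge0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{ineq}]
Take $c=\zeta/5$ and $M=M_1+2$, so that $\mu(A)$ is moderate and $n^{-M}=\eta$. Let $f$ and $B$ be given by Proposition \ref{almost}. If $\mu(A\triangle B)>\sqrt\tau$, then $\eta\,\mu(A\triangle B)\ge3n\tau$ and we are done. Otherwise apply Proposition \ref{local}.
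\end{proof}

\section{Classifying the minimisers}

By Theorem \ref{ineq}, we only have to decide which optimal sum has the smallest profile at a given density. We do this by changing one summand at a time.

\begin{lem}\label{swap}
Let $\varphi$ and $\tilde\varphi$ be optimal functions with different distributions, and let $k\ge3$ be the least order at which their central moments $m_k$ and $\tilde m_k$ differ. Let $f$ be an optimal sum on $n$ coordinates, and let $\tilde f$ be obtained from it by replacing one summand $\varphi$ by $\tilde\varphi$. For moderate $a$, with $z=\Phi^{-1}(a)$ and $y=1+|z|$,
\[
P_{\tilde f}(a)-P_f(a)=\frac{(-1)^{k+1}(k-1)(\tilde m_k-m_k)}{k!\,(\sigma\sqrt n)^{k+1}}\Big(\Phi^{(k-1)}(z)+O(y^{k+3}n^{-1/2})\,\Phi'(z)\Big).
\]
\end{lem}

\begin{proof}
Let $F=F_{f-\varphi}$. Put $F_0(t)=\E F(t-\varphi+\E\varphi)$ and $F_1(t)=\E F(t-\tilde\varphi+\E\tilde\varphi)$. These are translates of $F_f$ and $F_{\tilde f}$. Let $H=F_1-F_0$ and $F_s=F_0+sH$ for $0\le s\le1$, and define $t_s$ by $F_s(t_s)=a$. Then
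\[
P_{\tilde f}(a)-P_f(a)=\int_0^1\frac d{ds}F_s(t_s+1)\,ds=\int_0^1\Big(H(t_s+1)-\frac{F_s'(t_s+1)}{F_s'(t_s)}H(t_s)\Big)ds.
\]
Each $F_s$ is an average of bounded translates of $F$. By Lemma \ref{llt}, the standardised value of $t_s$ is $z+O(y^3n^{-1/2})$. By \eqref{eq:ratio}, the ratio in the integrand is $1-z/(\sigma\sqrt n)+O(y^4/n)$.

Put $u=(-1)^k(\tilde m_k-m_k)/k!$. Taylor's theorem and Lemma \ref{llt} give
\begin{align*}
H(t_s)&=u(\sigma\sqrt n)^{-k}\big(\Phi^{(k)}(z)+O(y^{k+2}n^{-1/2})\Phi'(z)\big),\\
H(t_s+1)-H(t_s)&=u(\sigma\sqrt n)^{-k-1}\big(\Phi^{(k+1)}(z)+O(y^{k+3}n^{-1/2})\Phi'(z)\big).
\end{align*}
The lemma now follows from the identity $\Phi^{(k+1)}(z)+z\Phi^{(k)}(z)=-(k-1)\Phi^{(k-1)}(z)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Only finitely many orders $k$ arise in Lemma \ref{swap}. Let $\mathcal Z$ consist of the numbers $\Phi(z)$ such that $\Phi^{(k-1)}(z)=0$ for one of these $k$. Up to sign, $\Phi^{(k-1)}/\Phi'$ is the Hermite polynomial of degree $k-2$, whose zeros are simple. So if $M$ is large, the main term in Lemma \ref{swap} determines the sign for every moderate $a$ at distance at least $M/\sqrt n$ from $\mathcal Z$.

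Fix a component $J$. Say that $\varphi$ precedes $\tilde\varphi$ if this main term is positive on $J$. This compares the sequences of central moments lexicographically, with a fixed direction at each order. It is therefore a total order on the distributions of optimal functions. Let $\varphi_J$ have the first distribution, and put $f_J(x)=\sum_i\varphi_J(x_i)$.

Let $a=\mu(B)$. Replacing summands one at a time, we see that $P_f(a)\ge P_{f_J}(a)=\mu(\partial B)$ for every optimal sum $f$. Equality holds only if all summands of $f$ are distributed as $\varphi_J$. Theorem \ref{ineq} now gives $\mu(\partial A)\ge\mu(\partial B)$. It also shows that equality forces $A$ to be a half-space of such a sum, and then $|A|=|B|$ forces the threshold to be $j$. Conversely, each such half-space has boundary of density $P_{f_J}(a)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{examples}]
We first find the optimal functions on $C_q$, where $q=2m+1$. List the values of an optimal function as $0=x_1\le\dots\le x_q$. Each integer strictly between the extreme values is taken at least twice, so $x_{i+2}\le x_i+1$. We have
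\[
q^2\Var\varphi=\sum_{l\ge1}\sum_i(x_{i+l}-x_i)^2.
\]
For even $l$, each difference is at most $l/2$. For odd $l$, split the $q-l$ differences into consecutive couples. Each difference is at most $(l+1)/2$, and each couple has sum $(x_{i+l+1}-x_i)+(x_{i+l}-x_{i+1})\le l$. So the squares in a couple add up to at most $(l^2+1)/2$.

All these bounds on the sums of squares are attained by the sequences $0,1,1,\dots,m,m$ and $0,0,1,1,\dots,m$. No other sequence attains the bound for $l=2$. A Lipschitz function is at most the distance from any of its zeros, so the first sequence comes only from the functions $\mathrm{dist}(\cdot,v)$. By reflection, the second comes only from the functions $m-\mathrm{dist}(\cdot,v)$.

The third central moment of $\mathrm{dist}(\cdot,v)$ is $-(q^2-1)^2/(32q^3)<0$. Hence only $k=3$ arises in Lemma \ref{swap}, and $\mathcal Z=\{\frac12\}$. Since $\Phi''(z)>0$ for $z<0$, we may take $\varphi_J=\mathrm{dist}(\cdot,v)$ on $J=(0,\frac12)$. The half-spaces of sums of these functions are the balls, and the sums have mean $R$. The first part now follows from Theorem \ref{main} and Lemma \ref{llt}, after adjusting $c$ and $M$.

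On $K_q$ the optimal functions are the indicators of sets of size $\lfloor q/2\rfloor$ or $\lceil q/2\rceil$. For even $q$ there is only one distribution, and $\mathcal Z=\emptyset$. For odd $q$ we again have $\mathcal Z=\{\frac12\}$, and the third central moment is negative for the sets of size $\lceil q/2\rceil$. The second part follows in the same way.
\end{proof}

In the odd torus, the minimisers that Theorem \ref{main} gives on $(\frac12,1)$ are the complements of balls. The diameter of the torus is $n(q-1)/2=2R-\Omega(n)$, so any two balls of density about $0.4$ meet. Hence no ball of density about $0.4$ lies inside the complement of another. For large $n$, therefore, there is no ordering of the odd torus all of whose initial segments are minimisers.

\section{The remaining sizes}

\begin{proof}[Proof of Theorem \ref{expansion}]
We first show that the minimum equals $\min_fP_f(a)+O(n^{-3/2})$. The lower bound is Theorem \ref{ineq}. For the upper bound, fix $f$ and choose $j$ with $\mu(B_{j-1})\le a<\mu(B_j)$. Order $V$ in coordinate $i$ so that $\varphi_i$ is non-increasing, and order $V^n$ lexicographically. Choose an initial segment $U$ such that $A=B_{j-1}\cup(U\cap L_j)$ has density $a$.

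A step up an arc never leaves $U$, so $N(A)\subseteq B_j\cup(U\cap L_{j+1})$. Write $\theta_l=\mu(U\mid L_l)$. By the concavity of $P_f$,
\[
\mu(\partial A)\le(1-\theta_j)\mu(L_j)+\theta_{j+1}\mu(L_{j+1})\le P_f(a)+(\theta_{j+1}-\theta_j)\mu(L_{j+1}).
\]
The set $U$ is a disjoint union of cylinders, of which at most $q$ fix exactly the first $k$ coordinates, for each $k\ge1$. Let $Q$ be such a cylinder with $k\le\log^2n$. Apply Lemma \ref{llt} and \eqref{eq:ratio} to $f$ and to the sum over the last $n-k$ coordinates. They give $\mu(Q\mid L_j)=O(q^{-k})$ and $\mu(Q\mid L_{j+1})=(1+O(k/n))\mu(Q\mid L_j)$. The other cylinders have total density $o(n^{-2})$. Hence $\theta_{j+1}-\theta_j=O(1/n)$, which gives the upper bound.

It remains to expand $P_f$. Let $\bar m$ be the average third central moment of the summands of $f$, and put $u=(t-\E f)/(\sigma\sqrt n)$. Keeping one more term in the proof of Lemma \ref{llt} gives the Edgeworth expansion
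\[
F_f(t)=\Phi(u)+\frac{\Phi'(u)}{\sqrt n}\Big(\frac1{2\sigma}-\frac{\bar m(u^2-1)}{6\sigma^3}\Big)+O\Big(\frac1n\Big)
\]
for bounded $u$, together with its derivative in $u$. If $F_f(t)=a=\Phi(z)$, it follows that
\[
\sigma\sqrt n\,F_f'(t)=\Phi'(z)\Big(1-\frac{\bar mz}{3\sigma^3\sqrt n}+O\Big(\frac1n\Big)\Big).
\]
Since $P_f(a)=F_f'(t)+\frac12F_f''(t)+O(n^{-3/2})$, we obtain
\begin{equation}\label{eq:final}
P_f(a)=\frac{\Phi'(z)}{\sigma\sqrt n}\Big(1-\frac z{2\sigma\sqrt n}-\frac{\bar mz}{3\sigma^3\sqrt n}+O\Big(\frac1n\Big)\Big).
\end{equation}
The reflection $\varphi\mapsto\max\varphi-\varphi$ preserves optimality, so the extreme values of $\bar m$ are $\pm\kappa$. Minimising over $f$ proves the theorem.
\end{proof}

Finally, let $B$ be a ball of radius $j$ in the odd torus, where $R\le j\le R+\sqrt n$ and $R$ is as in Theorem \ref{examples}. Its boundary is given by \eqref{eq:final} with $\bar m=-\kappa<0$. By Theorem \ref{expansion}, this exceeds the minimum by $\Omega((j-R)n^{-3/2})-O(n^{-3/2})$. So $B$ is not a minimiser once $j-R$ exceeds a constant, and the bound $j\le R-M$ in the first part of Theorem \ref{examples} is correct up to an additive constant.

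\end{document}
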